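# A Time-Dependent Wall Law for Viscothermal Acoustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper is concerned with replacing the viscous and thermal boundary layers of a gas by a boundary condition for the ordinary wave equation. The condition in common use at fixed frequency has modes of unbounded growth rate in the time domain, and Hägg and Berggren posed the problem of finding a stable substitute. We show that no consistent choice of time-dependent coefficients repairs that condition, and we propose one built on the half power of the surface heat operator. In every bounded Lipschitz domain the new problem is well posed, with an energy bound independent of time and of the viscosity $\varepsilon^2$. Its pressure differs from that of the linearized Navier–Stokes–Fourier system by $o(\varepsilon)$ on Lipschitz domains and by $O(\varepsilon^2)$, the best possible order, on $C^2$ domains. For data of zero mean the two pressures approach each other uniformly on the whole time axis.

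## 1 Introduction

The attenuation of sound at a rigid wall was explained in 1868 by Kirchhoff [14], who traced it to thin layers in which the velocity and the temperature adjust to their wall values. Cremer [4] and Pierce [19] expressed the effect of these layers as a boundary condition. Berggren, Bernland and Noreland [3] wrote it as a Wentzell condition for the Helmholtz equation, proved that the resulting problem is well posed, and reported savings of about two orders of magnitude in computational cost. They conjectured that wall curvature contributes only at second order, and they left open the treatment of edges. Integral equation solvers for this model are developed in [15].

Rigorous comparisons with the viscous equations have been made for smooth walls. Schmidt, Thöns-Zueva and Joly [20, 21] obtain error estimates at a fixed non-resonant frequency in the absence of heat conduction. The damping of individual modes is analyzed by Desjardins, Grenier, Lions and Masmoudi [7] and, with thermal effects, by Jiang and Masmoudi [12].

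The transient problem has proved more difficult. Hägg and Berggren [9] found that the viscous part of the Wentzell condition is not passive and produces normal modes with unbounded growth rates. They concluded that either a stabilization or a different model would have to be found. To our knowledge, no stable time-domain condition with proven accuracy has been given for walls of general shape.

In this paper we supply such a condition. It is stable on every Lipschitz cavity and accurate to first order there, with no correction at edges or corners. On $C^2$ walls its error is of second order although it contains no curvature term.

The modification has a classical origin: on a plane wall, the shear mode of tangential wave number $\xi$ has thickness $\varepsilon(s+\varepsilon^2|\xi|^2)^{-1/2}$, where $s$ is the Laplace parameter, and the usual condition drops $\varepsilon^2|\xi|^2$. We show that restoring this term, with a weight determined by a trace inequality, gives stability in any geometry. For other thin-layer models stability has been obtained by displacing the interface [6]. Here the wall is not moved.

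Section 2 describes the two models, and Section 3 reduces both to equations for the pressure in the Laplace domain. Well-posedness, and the failure of Wentzell conditions, are established in Section 4. The modelling error is estimated in Section 5. Section 6 gives a stable version that involves only differential operators. The analysis covers closed cavities with volume sources, and no numerical experiments are reported.

## 2 Formulation of the problem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $\Gamma$ and exterior unit normal $\mathbf n$. We use units in which the sound speed and the density at rest equal one. The pressure $P$, velocity $\mathbf U$ and scaled temperature $\Theta$ satisfy the linearized Navier–Stokes–Fourier equations

$$
\begin{aligned}
\partial_tP+(\gamma-1)\partial_t(P-\Theta)+\operatorname{div}\mathbf U&=F,\\
\partial_t\mathbf U+\nabla P&=\varepsilon^2(\Delta\mathbf U+\beta\nabla\operatorname{div}\mathbf U),\\
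\partial_t(\Theta-P)&=\varepsilon^2\kappa\Delta\Theta,
\end{aligned}\tag{2.1}
$$

with $\mathbf U=0$ and $\Theta=0$ on $\Gamma$, and with initial values $P=\Theta=f$, $\mathbf U=0$. Here $0<\varepsilon\le1$. The ratio of specific heats $\gamma>1$, the inverse Prandtl number $\kappa>0$ and the constant $\beta\ge0$ are fixed. We put $\alpha:=(\gamma-1)\sqrt\kappa$.

The reduced model consists of

$$
\partial_t^2P-\Delta P=\partial_tF\quad\text{in }\Omega,\qquad P(0)=f,\quad\partial_tP(0)=F(0),\tag{2.2}
$$

and the *wall law*

$$
\partial_nP+\varepsilon\alpha\,\partial_t^{3/2}P+\varepsilon\,\Delta_\Gamma\big(\partial_t-\varepsilon^2K\Delta_\Gamma\big)^{-1/2}P=0\quad\text{on }\Gamma.\tag{2.3}
$$

The fractional operators act on the extension of $P$ by zero to $t<0$. In particular, the last one is convolution in time with $(\pi t)^{-1/2}e^{\varepsilon^2Kt\Delta_\Gamma}$. The choice $K=0$ is the condition of [3, 9].

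We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\Gamma$ for those of $L^2(\Gamma)$. The operator $-\Delta_\Gamma$ is defined by the form $\|\nabla_\Gamma\phi\|_\Gamma^2$ on $H^1(\Gamma)$. Let $\lambda_k\ge0$ be its eigenvalues, and let $\phi_k$ be the coefficients of $\phi|_\Gamma$ in a real orthonormal eigenbasis.

By interpolation, $\sum(1+\lambda_k)^{1/2}|\phi_k|^2$ is equivalent to $\|\phi\|^2_{H^{1/2}(\Gamma)}$. The trace and Poincaré inequalities then show that

$$
K_*^{1/2}:=\sup\Big\{\sum_k\lambda_k^{1/2}|\phi_k|^2:\ \phi\in H^1(\Omega),\ \|\nabla\phi\|=1\Big\}\tag{2.4}
$$

is finite. This constant is invariant under dilations. For a ball, spherical harmonics give $K_*=\max_{j\ge1}j(j+1)/j^2=2$. Unless stated otherwise we fix

$$
K>K_*,\qquad\eta:=1-(K_*/K)^{1/2}>0 .
$$

## 3 Reduction to a nonlocal problem

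Let $s\in\mathbb C_+:=\{\operatorname{Re}s>0\}$, $\sigma:=\operatorname{Re}s$ and $\ell:=\varepsilon s^{-1/2}$, with principal branches throughout. In the transformed equations the datum is $f+\widehat F(s)$, which we abbreviate to $f$. Let $\mathcal D$ be the Dirichlet realization of $-\Delta$, and let $\mathcal L$ be the operator associated with

$$
Q(\mathbf v):=\|\nabla\mathbf v\|^2+\beta\|\operatorname{div}\mathbf v\|^2,\qquad\mathbf v\in H_0^1(\Omega)^3 .
$$

System (2.1) becomes

$$
sp+(\gamma-1)s(p-\theta)+\operatorname{div}\mathbf u=f,\qquad(s+\varepsilon^2\mathcal L)\mathbf u=-\nabla p,\qquad(s+\varepsilon^2\kappa\mathcal D)\theta=sp.\tag{3.1}
$$

Eliminating $\mathbf u$ and $\theta$ gives

$$
\big(s^2+\mathcal P(s)\big)p=sf,\tag{3.2}
$$

where $\mathcal P$ is the bounded operator on $L^2(\Omega)$

$$
\mathcal P^{\rm NS}:=\mathcal A+(\gamma-1)s^2\,\Psi(\sqrt\kappa\,\ell),\qquad
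\mathcal A:=-\operatorname{div}(1+\ell^2\mathcal L)^{-1}\nabla,\qquad
\Psi(\ell):=\frac{\ell^2\mathcal D}{1+\ell^2\mathcal D}.
$$

We test the three equations (3.1) with $p$, $\mathbf u$ and $(\gamma-1)\theta$. As in the Laplace-domain analysis of thermoelastic scattering [10], the weights make the coupling terms cancel in the real part:

$$
\operatorname{Re}(f,p)=\sigma\big(\|p\|^2+(\gamma-1)\|p-\theta\|^2+\|\mathbf u\|^2\big)+\varepsilon^2\big(Q(\mathbf u)+(\gamma-1)\kappa\|\nabla\theta\|^2\big).\tag{3.3}
$$

Thus $p\mapsto f$ is coercive on $L^2(\Omega)$, and (3.2) has a unique solution $p=T^{\rm NS}(s)f$.

The reduced model also has the form (3.2), now as an equation in $H^1(\Omega)'$, with $\mathcal P^{\rm W}:=-\Delta_N+B(s)$. Here $\Delta_N$ is the Neumann Laplacian and

$$
(B(s)p,\phi):=\varepsilon\alpha s^{3/2}\langle p,\phi\rangle-\sum_k\frac{\varepsilon\lambda_k}{\sqrt{s+m_k}}\,p_k\overline{\phi_k},\qquad m_k:=\varepsilon^2K\lambda_k .\tag{3.4}
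$$

This form is bounded on $H^1(\Omega)$, because

$$
\big|\varepsilon\lambda_k(s+m_k)^{-1/2}\big|\le(\lambda_k/K)^{1/2}\qquad(\operatorname{Re}s\ge0).\tag{3.5}
$$

Transient estimates are customarily deduced from Laplace-domain coercivity [2, 16]. We use the following standard version, which loses no time derivatives.

**Lemma 3.1.** *Let $H$ be a Hilbert space, and let $T:\mathbb C_+\to\mathcal B(H)$ be holomorphic with*

$$
\operatorname{Re}(f,T(s)f)\ge\sigma\|T(s)f\|^2\qquad(f\in H).\tag{3.6}
$$

*Then $\|T(s)\|\le1/\sigma$, and $T(s)=\int_{\mathbb R}(s-i\omega)^{-1}dM(\omega)$ for a positive operator-valued measure with $M(\mathbb R)=\lim_{\sigma\to\infty}\sigma T(\sigma)\le I$, the limit being weak. The operators $S(t):=\int e^{i\omega t}dM(\omega)$ form a strongly continuous family of contractions with Laplace transform $T$. For every Borel set $J$,*

$$
\Big\|\int_Je^{i\omega t}\,dM(\omega)f\Big\|^2\le(M(J)f,f).\tag{3.7}
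$$

*On an open segment of the imaginary axis to which $T$ extends continuously, $M$ has the density $\frac1{2\pi}\big(T(i\omega)+T(i\omega)^*\big)$.*

*Proof.* The norm bound follows from (3.6). The function $(T(s)f,f)$ has nonnegative real part and is bounded by $\|f\|^2/\sigma$. By the Herglotz theorem [22, §3.4] it is the Cauchy transform of a positive measure of mass at most $\|f\|^2$. Polarization defines $M$, and Stieltjes inversion gives its density. For bounded Borel $h$, the Cauchy–Schwarz inequality yields $\|\int h\,dM\,f\|^2\le\int|h|^2\,d(Mf,f)$. This implies the remaining assertions. ∎

By (3.3) the lemma applies to $T^{\rm NS}$. The pressure in (2.1) is therefore

$$
P^{\rm NS}(t)=S^{\rm NS}(t)f+\int_0^tS^{\rm NS}(t-\tau)F(\tau)\,d\tau .
$$

## 4 Existence and uniqueness results

A *solution* of (2.2)–(2.3) is a function $P\in C([0,\infty);L^2(\Omega))$ with two properties. First, $V(t):=\int_0^tP$ belongs to $C([0,\infty);H^1(\Omega))$, and $P$ and $V$ grow at most polynomially. Second, the transform of $P$ satisfies (3.2) with $\mathcal P=\mathcal P^{\rm W}$ for all $s\in\mathbb C_+$.

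**Theorem 4.1.** *Let $K>K_*$, $f\in L^2(\Omega)$ and $F\in L^1(0,\infty;L^2(\Omega))$. Problem (2.2)–(2.3) has a unique solution $P^{\rm W}$, and $P^{\rm W}(0)=f$. For every $\varepsilon$ and every $t\ge0$,*

$$
\big(\|P^{\rm W}(t)\|^2+\eta\|\nabla V(t)\|^2\big)^{1/2}\le\|f\|+\int_0^t\|F(\tau)\|\,d\tau.\tag{4.1}
$$

*The Laplace-domain solution operator $T^{\rm W}$ satisfies (3.6).*

*Proof.* Define

$$
q(p,\phi):=(\nabla p,\nabla\phi)-\sum_k(\lambda_k/K)^{1/2}p_k\overline{\phi_k}.
$$

By (2.4), $q(p,p)\ge\eta\|\nabla p\|^2$. Since $\varepsilon\lambda_k=(\lambda_k/K)^{1/2}\sqrt{m_k}$, we have

$$
\Big(\frac{\lambda_k}K\Big)^{1/2}-\frac{\varepsilon\lambda_k}{\sqrt{s+m_k}}=s\,z_k(s),\qquad
z_k(s):=\frac{(\lambda_k/K)^{1/2}}{s+m_k+\sqrt{m_k}\sqrt{s+m_k}} .
$$

The denominator has positive real part, so $\operatorname{Re}z_k\ge0$. After division by $s$, equation (3.2) reads

$$
s(p,\phi)+s^{-1}q(p,\phi)+z(s;p,\phi)=(f,\phi),\tag{4.2}
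$$

where

$$
z(s;p,\phi):=\varepsilon\alpha s^{1/2}\langle p,\phi\rangle+\sum_kz_k(s)p_k\overline{\phi_k},\qquad\operatorname{Re}z(s;p,p)\ge0 .
$$

For $\phi=p$, the real part of the left-hand side of (4.2) is at least $\sigma(\|p\|^2+\eta|s|^{-2}\|\nabla p\|^2)$. The Lax–Milgram lemma gives a unique solution, holomorphic in $s$, and (3.6) follows.

To obtain (4.1), let $H_q$ be $H^1(\Omega)/\mathbb C$ with inner product $q$. Given $(f,g)\in L^2(\Omega)\oplus H_q$, solve

$$
s(p,\phi)+z(s;p,\phi)+q(v,\phi)=(f,\phi)\quad(\phi\in H^1(\Omega)),\qquad sv-p=g\quad\text{in }H_q .
$$

Elimination of $v$ leads to (4.2) with a modified right-hand side, so the solution exists and is unique. Taking $\phi=p$ gives

$$
\operatorname{Re}\big[(f,p)+q(g,v)\big]\ge\sigma\big(\|p\|^2+q(v,v)\big).
$$

Hence Lemma 3.1 applies to the map $(f,g)\mapsto(p,v)$. When $g=0$ we have $v=p/s$, the transform of $V$. Duhamel's formula now yields a solution satisfying (4.1). Uniqueness follows from the injectivity of the Laplace transform.

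Finally, for real $s=\sigma$ the form in (4.2) is symmetric and positive. Its variational principle, with trial function $\psi/\sigma$, gives

$$
\liminf_{\sigma\to\infty}\sigma(T^{\rm W}(\sigma)f,f)\ge2\operatorname{Re}(f,\psi)-\|\psi\|^2\qquad(\psi\in H^1(\Omega)).
$$

Letting $\psi\to f$ shows that $M(\mathbb R)=I$, that is, $P^{\rm W}(0)=f$. ∎

The threshold cannot be lowered in this positivity argument. If $0<K<K_*$, some real $\phi$ has $q(\phi,\phi)<0$. The form in (4.2), evaluated at $(\phi,\phi)$, is then negative for small real $s$ and positive for large real $s$. The Galerkin approximation on the span of $\phi$ consequently has an exponentially growing mode.

One might hope to keep the Wentzell form and change only its dependence on time. The next result rules this out.

**Proposition 4.2.** *Let $b_\varepsilon,c_\varepsilon$ be real continuous functions on $(0,\infty)$ such that $b_\varepsilon(s)/\varepsilon\to s^{-1/2}$ and $c_\varepsilon(s)/\varepsilon\to\alpha s^{3/2}$ locally uniformly as $\varepsilon\to0$. For every $s_1>0$ and all sufficiently small $\varepsilon$, the problem*

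$$
s^2p-\Delta p=0\ \text{ in }\Omega,\qquad\partial_np+c_\varepsilon(s)p+b_\varepsilon(s)\Delta_\Gamma p=0\ \text{ on }\Gamma
$$

*has a nonzero weak solution, with $p\in H^1(\Omega)$ and $p|_\Gamma\in H^1(\Gamma)$, for some real $s\ge s_1$.*

*Proof.* Let $\Lambda_s(\phi)$ be the minimum of $s^2\|p\|^2+\|\nabla p\|^2$ over all extensions $p$ of $\phi$. Where $b_\varepsilon(s)>0$, the form

$$
\mathfrak n_s(\phi):=b_\varepsilon(s)\|\nabla_\Gamma\phi\|_\Gamma^2-c_\varepsilon(s)\|\phi\|_\Gamma^2-\Lambda_s(\phi),\qquad\phi\in H^1(\Gamma),
$$

is closed and semibounded. Its spectrum is discrete and depends continuously on $s$. It suffices to produce a zero eigenvalue.

Let $N(\lambda):=\#\{k:\lambda_k\le\lambda\}$. Bi-Lipschitz charts and the min–max principle give $N(\lambda)\asymp\lambda$ for $\lambda\ge1$. Since $\Lambda_{s_1}(\phi)\le C\sum(1+\lambda_k)^{1/2}|\phi_k|^2$, the form $\mathfrak n_{s_1}$ has at most $N(C_1\varepsilon^{-2})$ nonpositive eigenvalues for small $\varepsilon$.

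Now fix $s_2>s_1$. For small $\varepsilon$ we have $b_\varepsilon>0$ on $[s_1,s_2]$, $b_\varepsilon(s_2)\le2\varepsilon s_2^{-1/2}$ and $c_\varepsilon(s_2)\ge0$. Moreover, (2.4) gives $\Lambda_{s_2}(\phi)>K_*^{-1/2}\sum\lambda_k^{1/2}|\phi_k|^2$ for $\phi\ne0$. Therefore $\mathfrak n_{s_2}$ has at least $N\big(s_2/(4K_*\varepsilon^2)\big)$ negative eigenvalues.

If $s_2$ is chosen large enough, independently of $\varepsilon$, the second count exceeds the first. Some eigenvalue must then cross zero on $[s_1,s_2]$. ∎

## 5 Modelling error estimates

### 5.1 The boundary layers

Put $G:=(1-\Delta_N)^{-1}$, so that $\|G^{1/2}f\|_{H^1}=\|f\|$, and put $\mathbf u_f:=-\nabla Gf$. Let $\mathbb H:=H_0(\operatorname{div};\Omega)$ with its graph norm. The form $Q$ is closed and densely defined in $\mathbb H$, and we call the associated self-adjoint operator $\mathcal Q$.

The map $U:f\mapsto\mathbf u_f$ is the adjoint of $\operatorname{div}:\mathbb H\to L^2(\Omega)$, and $G=I-U^*U$. The equation $(1+\mathcal A)p=f$ is equivalent to $p=f-\operatorname{div}\mathbf v$ with $(1+\ell^2\mathcal Q)\mathbf v=Uf$. It follows that

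$$
(1+\mathcal A)^{-1}=G+\Phi(\ell),\qquad\Phi(\ell):=U^*\frac{\ell^2\mathcal Q}{1+\ell^2\mathcal Q}\,U.\tag{5.1}
$$

For real $\ell>0$, the quadratic forms of $\Phi$ and $\Psi$ are minima:

$$
\begin{aligned}
J_\ell(f)&:=(\Phi(\ell)f,f)=\min_{\mathbf v\in(H_0^1)^3}\ \|\mathbf v-\mathbf u_f\|_{\mathbb H}^2+\ell^2Q(\mathbf v),\\
k_\ell(\phi)&:=(\Psi(\ell)\phi,\phi)=\min_{\psi\in H_0^1}\ \|\psi-\phi\|^2+\ell^2\|\nabla\psi\|^2 .
\end{aligned}\tag{5.2}
$$

Let $\delta:=\operatorname{dist}(\cdot,\Gamma)$, $\boldsymbol\nu:=-\nabla\delta$ and $E:=e^{-\delta/\ell}$. We need three known facts about bounded Lipschitz domains.

**(F1)** As $t\to0$, $t^{-1}|\{\delta<t\}|\to|\Gamma|$; see [1]. Also $\int_{\delta<t}|\phi|^2\le Ct\|\phi\|\,\|\phi\|_{H^1}$, by the one-dimensional trace inequality in graph coordinates.

**(F2)** Let $h\in H^1(\Omega)$ be harmonic with $\partial_nh\in L^2(\Gamma)$. Then $\nabla h$ has nontangential limits almost everywhere, with normal part $\partial_nh$ and tangential part $\nabla_\Gamma h$. If $(\nabla h)^*$ denotes its nontangential maximal function, then [11, 17, 5]

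$$
\|\nabla h\|+\|(\nabla h)^*\|_\Gamma+\|\delta^{1/2}\nabla^2h\|\le C\|\partial_nh\|_\Gamma .
$$

**(F3)** For $\mathbf g\in\mathbb H$ there is $\mathbf z\in H_0^1(\Omega)^3$ with $\operatorname{div}\mathbf z=\operatorname{div}\mathbf g$, $\|\nabla\mathbf z\|\le C\|\operatorname{div}\mathbf g\|$ and $\|\mathbf z\|\le C\|\mathbf g\|$; see [8, §III.3].

Subtract from $Gf$ the Newton potential of $(f-Gf)1_\Omega$ and apply (F2) to the remainder. This gives a decomposition, linear in $f$,

$$
\mathbf u_f=\mathbf u_1+\mathbf u_2,\qquad\|\mathbf u_1\|_{H^1}\le C\|f\|,\qquad\|\mathbf u_2\|+\|\mathbf u_2^*\|_\Gamma+\|\delta^{1/2}\nabla\mathbf u_2\|\le C\|\mathbf u_1\|_\Gamma.\tag{5.3}
$$

The boundary value of $\mathbf u_f$ is $-\nabla_\Gamma Gf$. Since $f\mapsto\mathbf u_1|_\Gamma$ is compact into $L^2(\Gamma)^3$, the map

$$
f\mapsto Gf|_\Gamma\quad\text{is compact from }L^2(\Omega)\text{ to }H^1(\Gamma).\tag{5.4}
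$$

We may therefore define compact operators on $L^2(\Omega)$ by

$$
(\Phi_0f,g):=\langle\nabla_\Gamma Gf,\nabla_\Gamma Gg\rangle,\qquad(\Psi_0f,g):=\langle Gf,Gg\rangle .
$$

**Lemma 5.1.** *Let $\mathbf u$ be real, and either equal to some $\mathbf u_f$ or an element of $H^1$. Let $\mathcal F(x,\boldsymbol\nu,\mathbf u)$ be a polynomial in $(\boldsymbol\nu,\mathbf u)$, at most quadratic in $\mathbf u$, with coefficients smooth on $\overline\Omega$. For $j=1,2$ and $\ell\downarrow0$,*

$$
\frac j\ell\int_\Omega E^j\,\mathcal F(x,\boldsymbol\nu,\mathbf u)\longrightarrow\int_\Gamma\mathcal F(x,\mathbf n,\mathbf u).
$$

*Proof.* Let $d\rho_\ell:=j\ell^{-1}E^j\,dx$. By (F1), the total mass of $\rho_\ell$ tends to $|\Gamma|$. For smooth $\mathbf X$, the divergence theorem applied to $E^j\mathbf X$ gives

$$
\int\mathbf X\cdot\boldsymbol\nu\,d\rho_\ell\to\int_\Gamma\mathbf X\cdot\mathbf n .
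$$

Smooth fields with $|\mathbf X|\le1$ approximate $\mathbf n$ in $L^2(\Gamma)$. Multiplying them by nonnegative test functions shows that every weak limit of $\rho_\ell$ dominates surface measure. The masses agree, so the limit is surface measure.

Expanding the square, we obtain $\int|\mathbf X-\boldsymbol\nu|^2d\rho_\ell\to\|\mathbf X-\mathbf n\|_\Gamma^2$. For smooth $\mathbf u$, the lemma follows on replacing $\boldsymbol\nu$ by $\mathbf X$ and letting $\mathbf X\to\mathbf n$.

For general $\mathbf u$ it suffices to find smooth $\mathbf w$ for which $\|\mathbf u-\mathbf w\|_\Gamma$ and $\limsup\int|\mathbf u-\mathbf w|^2d\rho_\ell$ are arbitrarily small. For an $H^1$ field this follows from density and (F1). For $\mathbf u_2$, integration in graph coordinates and dominated convergence give

$$
\limsup\int|\mathbf u_2-\mathbf w|^2d\rho_\ell\le C\|\mathbf u_2-\mathbf w\|_\Gamma^2 .\qquad∎
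$$

The viscous limit in the next lemma is the counterpart, for a compressible fluid, of the high-frequency formula of Johnson, Koplik and Dashen [13].

**Lemma 5.2.** *For $|\arg\ell|\le\pi/4$,*

$$
\|\Phi(\ell)\|+\|G^{1/2}\Psi(\ell)G^{1/2}\|+\|\Psi(\ell)G^{1/2}\|^2+\|G^{1/2}\Psi(\ell)\|^2\le C|\ell|.\tag{5.5}
$$

*As $\ell\to0$ in this sector, $\ell^{-1}\Phi(\ell)\to\Phi_0$ and $\ell^{-1}G\Psi(\ell)G\to\Psi_0$ in operator norm.*

*Proof.* Take first $0<\ell\le1$, a real $f$, and $\mathbf u=\mathbf u_f$. Let $\mathbf w$ and $\mathbf X$ be smooth real fields with $|\mathbf X|\le1$.

*Lower bound.* Let $\mathbf v$ be the minimizer in (5.2). Since $\int\operatorname{div}\big(E(\mathbf w\cdot\mathbf v)\mathbf X\big)=0$,

$$
\Big|\int E(\mathbf X\cdot\boldsymbol\nu)\,\mathbf w\cdot\mathbf u\Big|\le\|E\mathbf w\|\big(\|\mathbf u-\mathbf v\|+\ell\|\nabla\mathbf v\|\big)+O(\ell^{3/2})\le\sqrt2\,\|E\mathbf w\|\,J_\ell(f)^{1/2}+O(\ell^{3/2}).
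$$

Apply Lemma 5.1, and then let $\mathbf X\to\mathbf n$ and $\mathbf w\to\mathbf u$ in $L^2(\Gamma)$. We obtain $\liminf J_\ell(f)/\ell\ge\|\mathbf u\|_\Gamma^2$.

*Upper bound.* We have

$$
\ell\nabla\big((1-E)\mathbf u\big)=-E\,\mathbf u\otimes\boldsymbol\nu+\ell(1-E)\nabla\mathbf u,\qquad\ell(1-E)^2\le\min(\ell,\delta).
$$

Together with (5.3) and $(1-E)\mathbf u/\delta\in L^2$, this shows that $(1-E)\mathbf u\in H_0^1$. Dominated convergence gives $\|\ell(1-E)\nabla\mathbf u\|^2=o(\ell)$. The field

$$
\mathbf y:=\operatorname{curl}\big(\ell(1-E)\,\mathbf X\times\mathbf w\big)=E\big[(\mathbf X\cdot\boldsymbol\nu)\mathbf w-(\mathbf w\cdot\boldsymbol\nu)\mathbf X\big]+O(\ell)\tag{5.6}
$$

is the curl of an $H_0^1$ field, so it lies in $\mathbb H$ and is divergence free. Apply (F3) to $E\mathbf u-\mathbf y$, and set $\mathbf v:=(1-E)\mathbf u+\mathbf z$. Then $\operatorname{div}\mathbf v=\operatorname{div}\mathbf u$ and

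$$
\|\mathbf z\|\le C\|E\mathbf u-\mathbf y\|,\qquad\ell\|\nabla\mathbf z\|\le C\big(\|E\,\mathbf u\cdot\boldsymbol\nu\|+\ell\|f\|\big).\tag{5.7}
$$

Since $\mathbf u\cdot\mathbf n=0$, Lemma 5.1 gives $\|E\,\mathbf u\cdot\boldsymbol\nu\|^2=o(\ell)$. It also gives $2\|E\mathbf u\|^2/\ell\to\|\mathbf u\|_\Gamma^2$. Using $\mathbf v$ in (5.2), we find

$$
\limsup\big(J_\ell(f)/\ell\big)^{1/2}\le\|\mathbf u\|_\Gamma+C\big\|\mathbf u-(\mathbf X\cdot\mathbf n)\mathbf w+(\mathbf w\cdot\mathbf n)\mathbf X\big\|_\Gamma .
$$

The last norm tends to zero as $\mathbf X\to\mathbf n$ and then $\mathbf w\to\mathbf u$. Hence $J_\ell(f)/\ell\to(\Phi_0f,f)$.

*Convergence in norm.* The same construction with $\mathbf y=0$, combined with (F1) and (5.3), gives

$$
J_\ell(f)\le C\ell\big(\|\mathbf u_1\|\,\|f\|+\ell\|f\|^2\big).
$$

Suppose $f_i\rightharpoonup f$ and $\ell_i\downarrow0$. The map $f\mapsto\mathbf u_1\in L^2$ is compact, so $J_{\ell_i}(f_i-f)=o(\ell_i)$. Because $J_\ell^{1/2}$ is a seminorm and $\Phi_0$ is compact,

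$$
J_{\ell_i}(f_i)/\ell_i-(\Phi_0f_i,f_i)\to0 .
$$

This proves norm convergence along the real axis.

For $k_\ell$ the same arguments apply with $\psi=(1-E)\phi$ and no corrector. They give $k_\ell(\phi)\le C\ell\|\phi\|_{H^1}^2$ and $k_\ell(\phi)/\ell\to\|\phi\|_\Gamma^2$. Compactness of $G:L^2\to H^1$ then gives norm convergence. For $\ell>1$, the bounds $J_\ell(f)\le C\ell\|f\|^2$ and $k_\ell(\phi)\le C\ell\|\phi\|^2_{H^1}$ are trivial.

*Complex $\ell$.* For $a\ge0$ and $|\arg\ell|\le3\pi/8$,

$$
\Big|\frac{\ell^2a}{1+\ell^2a}\Big|\le C\,\frac{|\ell|^2a}{1+|\ell|^2a}\le C .
$$

The spectral theorem thus gives (5.5) in this larger sector. As $r\downarrow0$, the bounded holomorphic functions $\ell\mapsto\Phi(r\ell)/(r\ell)$ converge to $\Phi_0$ on the positive axis. By Vitali's theorem they converge uniformly on the arc $|\ell|=1$, $|\arg\ell|\le\pi/4$. The same reasoning applies to $G\Psi G$. ∎

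**Lemma 5.3.** *If $\Gamma$ is of class $C^2$, then for $|\arg\ell|\le\pi/4$,*

$$
\|\Phi(\ell)-\ell\Phi_0\|+\|G\Psi(\ell)G-\ell\Psi_0\|\le C|\ell|^2 .
$$

*Proof.* By (5.5) we may assume $|\ell|\le1$. Modify $\delta$ away from $\Gamma$ so that it belongs to $C^2(\overline\Omega)$ and is positive in $\Omega$. Where $|\boldsymbol\nu|\ne1$, the factor $E$ is exponentially small.

Let $f,g$ be real unit vectors, and put $\mathbf u=\mathbf u_f$, $\mathbf u'=\mathbf u_g$. These fields are bounded in $H^1$. By Hardy's inequality, $\mathbf u\cdot\boldsymbol\nu/\delta$ and $\mathbf u'\cdot\boldsymbol\nu/\delta$ are bounded in $L^2$. In this proof $[\cdot,\cdot]_{\mathbb H}$ and $Q[\cdot,\cdot]$ denote bilinear extensions, without conjugation.

Construct $\mathbf v=(1-E)\mathbf u+\mathbf z$ as above, taking $\mathbf X=\boldsymbol\nu$ and $\mathbf w=\mathbf u$ in (5.6), and construct $\mathbf v'$ likewise. Hardy's inequality and (5.7) give

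$$
\|\mathbf z\|+|\ell|\|\nabla\mathbf z\|\le C|\ell| .
$$

One integration by parts shows that, for $\mathbf h\in H_0^1(\Omega)^3$,

$$
\Big|\int-E\mathbf u\cdot\mathbf h+\ell^2\,\nabla((1-E)\mathbf u):\nabla\mathbf h\Big|\le C|\ell|\big(\|\mathbf h\|+|\ell|\|\nabla\mathbf h\|\big).\tag{5.8}
$$

Let $\mathfrak a:=[\cdot,\cdot]_{\mathbb H}+\ell^2Q[\cdot,\cdot]$ and $\mathbf v_*:=(1+\ell^2\mathcal Q)^{-1}\mathbf u$, and define $\mathbf v_*'$ from $\mathbf u'$ in the same way. Since $\operatorname{Re}\ell^2\ge0$,

$$
|\mathfrak a(\mathbf h,\overline{\mathbf h})|\ge2^{-1/2}\big(\|\mathbf h\|_{\mathbb H}^2+|\ell|^2Q(\mathbf h)\big).
$$

By (5.8) and the bound on $\mathbf z$, the difference $\mathbf v-\mathbf v_*$ is $O(\ell)$ in the norm on the right, and so is $\mathbf v'-\mathbf v_*'$. We also have the identity

$$
(\Phi f,g)=[\mathbf v-\mathbf u,\mathbf v'-\mathbf u']_{\mathbb H}+\ell^2Q[\mathbf v,\mathbf v']-\mathfrak a(\mathbf v-\mathbf v_*,\mathbf v'-\mathbf v_*').
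$$

The last term is $O(\ell^2)$. By (5.8), so are all terms containing $\mathbf z$ or $\mathbf z'$. Thus

$$
\begin{aligned}
(\Phi f,g)&=\int2E^2\,\mathbf u\cdot\mathbf u'-\ell\int E(1-E)\,\partial_{\boldsymbol\nu}(\mathbf u\cdot\mathbf u')+O(\ell^2)\\
&=\ell\int_\Gamma\mathbf u\cdot\mathbf u'-\ell\int E\,\partial_{\boldsymbol\nu}(\mathbf u\cdot\mathbf u')+O(\ell^2).
\end{aligned}\tag{5.9}
$$

The second line uses the divergence theorem for $E^2(\mathbf u\cdot\mathbf u')\boldsymbol\nu$, together with (F1).

Since $\mathbf u'$ is a gradient, $\nabla\mathbf u'$ is symmetric. Hence

$$
\int E\,\mathbf u\cdot\partial_{\boldsymbol\nu}\mathbf u'=\int E\,\mathbf u\cdot\nabla(\boldsymbol\nu\cdot\mathbf u')+O(\ell)=-\int\delta\operatorname{div}(E\mathbf u)\,\frac{\boldsymbol\nu\cdot\mathbf u'}\delta+O(\ell).
$$

Now $\|\delta\operatorname{div}(E\mathbf u)\|\le C|\ell|\big(\|\operatorname{div}\mathbf u\|+\|\mathbf u\cdot\boldsymbol\nu/\delta\|\big)$, so this integral is $O(\ell)$. Exchanging $\mathbf u$ and $\mathbf u'$ treats the other half of the last integral in (5.9). This proves the estimate for $\Phi$.

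For $\Psi$, the same calculation without correctors gives (5.9) with $Gf,Gg$ in place of $\mathbf u,\mathbf u'$. These functions are bounded in $H^2$, so the last integral is $O(\ell)$ directly by (F1). ∎

### 5.2 Comparison in the Laplace domain

Both models turn out to have the same first-order term,

$$
W(s):=\alpha s^{3/2}\Psi_0-s^{-1/2}\Phi_0 .
$$

**Proposition 5.4.** *Let $\mathcal P$ be either $\mathcal P^{\rm NS}$ or $\mathcal P^{\rm W}$, and let $s_0>0$. There is $c_0>0$ such that, on the set*

$$
\operatorname{Re}s\ge0,\qquad|s|\ge s_0,\qquad\varepsilon|s|^{7/2}\le c_0,
$$

*the inverse $G_\varepsilon(s):=(1+\mathcal P(s))^{-1}$ exists and is norm continuous in $s$. In the operator norm of $L^2(\Omega)$,*

$$
\|G_\varepsilon-G\|\le C\varepsilon|s|^{3/2},\qquad\|G_\varepsilon-G+\varepsilon W\|=o(\varepsilon),\tag{5.10}
$$

*the second estimate being uniform for bounded $s$. If $\Gamma\in C^2$, then $\|G_\varepsilon-G+\varepsilon W\|\le C\varepsilon^2|s|^5$.*

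*Proof.* **The full system.** Put $G_1:=G+\Phi(\ell)$ and $\mathcal H:=(\gamma-1)s^2\Psi(\sqrt\kappa\ell)$. By (5.5) and $\|\Psi\|\le1$,

$$
\|\mathcal HG_1\|+\|G_1\mathcal H\|\le C|s|^2|\ell|^{1/2},\qquad
\|G_1\mathcal HG_1\|+\|G_1\mathcal HG^{1/2}\|+\|G^{1/2}\mathcal HG_1\|\le C|s|^2|\ell| .
$$

Since $|s|^2|\ell|^{1/2}\le c_0^{1/2}$, a Neumann series defines $G_\varepsilon=G_1(I+\mathcal HG_1)^{-1}$ and gives the first bound in (5.10). Next,

$$
G_\varepsilon=G_1-G_1\mathcal HG_1+G_1\mathcal H\,G_\varepsilon\,\mathcal HG_1 .
$$

Writing $G_\varepsilon=G^{1/2}G^{1/2}+(G_\varepsilon-G)$ in the last term shows that this term is $O(\varepsilon^2|s|^5)$. Moreover $G_1\Psi G_1=G\Psi G+O(|\ell|^{3/2})$. Lemma 5.2 now gives the second bound in (5.10).

If $\Gamma\in C^2$, then

$$
|(\Phi_0f,g)|\le C\|Gf\|_{H^{3/2}(\Gamma)}\|Gg\|_{H^{1/2}(\Gamma)}\le C\|f\|\,\|G^{1/2}g\| .
$$

Therefore $\Phi_0\Psi G$ and $G\Psi\Phi_0$ are $O(\ell)$ by (5.5). With Lemma 5.3 this gives $G_1\Psi G_1=G\Psi G+O(\ell^2)$, and the last assertion follows from the same lemma.

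**The wall law.** By (2.4) and (3.5),

$$
|(Bp,p)|\le C\varepsilon|s|^{3/2}\|p\|_{H^1}^2+(1-\eta)\|\nabla p\|^2 .
$$

For small $c_0$, the inverse $G_\varepsilon$ thus exists and is uniformly bounded from $(H^1)'$ to $H^1$. We have

$$
G_\varepsilon=G-GBG+GB\,G_\varepsilon\,BG .
$$

Let $\phi=Gf$ with $\|f\|\le1$. Since $|s+m_k|\ge\max\big(|s|,\sqrt{|s|m_k}\big)$,

$$
\|B\phi\|_{(H^1)'}^2\le C\varepsilon^2|s|^3+C\varepsilon\sum_k\min(1,\varepsilon\lambda_k^{1/2})\,\lambda_k|\phi_k|^2 .
$$

The same bound holds for the adjoint of $B$. Also $|(1+m_k/s)^{-1/2}-1|\le C\min(1,\varepsilon\lambda_k^{1/2})$. Hence

$$
\|G_\varepsilon-G+\varepsilon W\|\le C\varepsilon^2|s|^3+C\varepsilon\sup_{\|f\|\le1}\sum_k\min(1,\varepsilon\lambda_k^{1/2})\,\lambda_k|(Gf)_k|^2 .
$$

By (5.4) the supremum is bounded and tends to zero with $\varepsilon$. If $\Gamma\in C^2$, it is $O(\varepsilon)$ because $Gf|_\Gamma$ is bounded in $H^{3/2}(\Gamma)$. This proves all three estimates.

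In both cases, continuity in $s$ follows from that of $\Phi$, $\Psi$ and $B$. ∎

### 5.3 Estimates in the time domain

**Theorem 5.5.** *Let $f=0$ and $t_0>0$. There is a function $\varrho$, independent of $F$ and tending to zero with $\varepsilon$, such that*

$$
\sup_{0\le t\le t_0}\|P^{\rm NS}(t)-P^{\rm W}(t)\|\le\varepsilon\,\varrho(\varepsilon)\,\|F\|_{H^6(0,\infty;L^2)}
$$

*for all $F\in H_0^6(0,\infty;L^2(\Omega))$. If $\Gamma\in C^2$ and $F\in H_0^{10}(0,\infty;L^2(\Omega))$, then*

$$
\sup_{0\le t\le t_0}\|P^{\rm NS}(t)-P^{\rm W}(t)\|\le C\varepsilon^2\|F\|_{H^{10}(0,\infty;L^2)} .
$$

By causality only $F|_{[0,t_0]}$ enters, so integrability of $F$ at infinity plays no role here.

*Proof.* For either model put $R_\varepsilon:=T/s$. Put also $R_0:=(s^2-\Delta_N)^{-1}$, $\mu:=s^2-1$ and $Y:=I-\mu R_0$. From $R_\varepsilon=(I-\mu R_\varepsilon)G_\varepsilon$ and $R_0=GY$ we get

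$$
R_\varepsilon-R_0=(I-\mu R_\varepsilon)(G_\varepsilon-G)Y=Y(G_\varepsilon-G)Y-\mu(R_\varepsilon-R_0)(G_\varepsilon-G)Y.\tag{5.11}
$$

On the line $\operatorname{Re}s=1$, Lemma 3.1 gives $\|I-\mu R_\varepsilon\|+\|Y\|\le C|s|$. When $\varepsilon|s|^{7/2}\le c_0$, Proposition 5.4 and the first identity give $\|R_\varepsilon-R_0\|\le C\varepsilon|s|^{7/2}$. The second identity then gives

$$
R_\varepsilon=R_0-\varepsilon\,YWY+o(\varepsilon)\qquad\text{for each fixed }s,\tag{5.12}
$$

with remainder $O(\varepsilon^2|s|^8)$ if $\Gamma\in C^2$. When $\varepsilon|s|^{7/2}>c_0$, we use $\|T^{\rm NS}-T^{\rm W}\|\le2$.

It follows that $\varepsilon^{-1}\|T^{\rm NS}-T^{\rm W}\|$ is bounded by $C|s|^{9/2}$ on the whole line and tends to zero pointwise. For $\Gamma\in C^2$ it is bounded by $C\varepsilon|s|^9$. Laplace inversion, the Cauchy–Schwarz inequality and Plancherel's theorem yield

$$
\|P^{\rm NS}(t)-P^{\rm W}(t)\|\le Ce^t\Big(\int_{\operatorname{Re}s=1}|s|^{-2j}\|T^{\rm NS}-T^{\rm W}\|^2\,|ds|\Big)^{1/2}\|F\|_{H^j(0,\infty;L^2)} .
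$$

Take $j=6$ and use dominated convergence for the first claim. Take $j=10$ for the second. ∎

Formula (5.12) holds for every fixed $s\in\mathbb C_+$ by the same proof. It has two further consequences.

**Remark (optimal order).** No boundary condition for (2.2) can improve on $\varepsilon^2$. Fix $s\in\mathbb C_+$ and $0\ne\phi\in C_c^\infty(\Omega)$, and take $f=s\phi-s^{-1}\Delta\phi$. Every uniquely solvable homogeneous wall law gives $p=\phi$. On the other hand,

$$
(s^2+\mathcal P^{\rm NS})\phi=sf-\ell^2r+O(\ell^4),\qquad r:=(1+\beta)\Delta^2\phi+(\gamma-1)\kappa s^2\Delta\phi\ne0 .
$$

Thus $T^{\rm NS}f=\phi+\ell^2R_0r+o(\varepsilon^2)$.

**Remark (the wall alone cannot be passive).** Let $s>0$ be real and $p_0:=sR_0f$. Any wall law with $\operatorname{Re}(Bp,p)\ge0$ satisfies $\operatorname{Re}(f,p)\le(f,p_0)$, by the variational principle for $p_0$. But (5.12) gives

$$
(T^{\rm NS}f,f)=(p_0,f)+\varepsilon\big(s^{-3/2}\|\nabla_\Gamma p_0\|_\Gamma^2-\alpha s^{1/2}\|p_0\|_\Gamma^2\big)+o(\varepsilon).
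$$

The bracket is positive for some $f$. Otherwise, since the functions $p_0$ are dense in $H^1(\Omega)$, every $H^{1/2}(\Gamma)$ function would lie in $H^1(\Gamma)$. A first-order accurate law must therefore draw on the energy of the interior, as the form $q$ does in Theorem 4.1.

The losses accumulate on the time scale $1/\varepsilon$, which Theorem 5.5 does not reach. To treat long times, choose real Neumann eigenfunctions $\varphi_j$, with $-\Delta_N\varphi_j=\omega_j^2\varphi_j$ and $\omega_j>0$, forming an orthonormal basis of the functions of zero mean. In each eigenspace, choose them to diagonalize the form whose diagonal entries are

$$
d_j:=\sqrt{\omega_j/8}\,\big(\alpha\|\varphi_j\|_\Gamma^2+\omega_j^{-2}\|\nabla_\Gamma\varphi_j\|_\Gamma^2\big).
$$

These numbers are finite by (5.4). They are positive, since a Neumann eigenfunction with zero trace would extend by zero to a compactly supported solution of the Helmholtz equation in $\mathbb R^3$.

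**Theorem 5.6.** *Let $\Omega$ be Lipschitz, and let $f\in L^2(\Omega)$ have zero mean. For both $S=S^{\rm NS}$ and $S=S^{\rm W}$,*

$$
\lim_{\varepsilon\to0}\ \sup_{t\ge0}\Big\|S(t)f-\sum_je^{-\varepsilon d_jt}\cos\big((\omega_j-\varepsilon d_j)t\big)(f,\varphi_j)\varphi_j\Big\|=0.\tag{5.13}
$$

*If in addition $F\in L^1(0,\infty;L^2(\Omega))$ has zero mean for almost every $t$, then*

$$
\sup_{t\ge0}\|P^{\rm NS}(t)-P^{\rm W}(t)\|\to0\qquad(\varepsilon\to0).
$$

*Proof.* All the operators involved are contractions, so it suffices to prove (5.13) for $f=\varphi_j$. Write $\omega=\omega_j$ and $d=d_j$. Let $\Pi$ be the orthogonal projection onto the corresponding eigenspace, and let $D$ act on that space by $D\varphi_i=d_i\varphi_i$.

Fix $R>0$, and let $s=i\omega+\varepsilon\zeta$ with $\operatorname{Re}\zeta\ge0$ and $|\zeta|\le R+1$. With $\mu=s^2-1$ and $g:=(1+\omega^2)^{-1}$, Proposition 5.4 gives

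$$
I+\mu G_\varepsilon(s)=(I-g^{-1}G)+\varepsilon\,C(\zeta)+o(\varepsilon),\qquad C(\zeta):=2i\omega\zeta G+g^{-1}W(i\omega).
$$

The self-adjoint operator $I-g^{-1}G$ has kernel $\operatorname{ran}\Pi$ and is invertible on the orthogonal complement. On the kernel $G=g$, and direct calculation gives

$$
\Pi C(\zeta)\Pi=2i\omega g\,\big(\zeta+(1+i)D\big)\Pi .
$$

This operator is uniformly invertible on $\operatorname{ran}\Pi$, because $D>0$. A Schur complement therefore shows that, for small $\varepsilon$, $T=sG_\varepsilon(I+\mu G_\varepsilon)^{-1}$ extends continuously to the set under consideration. It also shows that

$$
\varepsilon\,T(i\omega+\varepsilon\zeta)\to\tfrac12\big(\zeta+(1+i)D\big)^{-1}\Pi\qquad\text{uniformly in }\zeta .
$$

Complex conjugation gives the corresponding statement near $-i\omega$.

Consider the measure $M$ of Lemma 3.1 on the two windows $\{\pm(\omega+\varepsilon y):|y|\le R\}$. On each window, the density of $dM\,\varphi_j$ with respect to $y$ converges uniformly in $L^2(\Omega)$ to $L(y)\varphi_j$, where

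$$
L(y):=\frac1{2\pi}\,\frac d{d^2+(y+d)^2},\qquad\int_{\mathbb R}L(y)e^{i\tau y}\,dy=\tfrac12e^{-(1+i)d\tau}\quad(\tau\ge0).
$$

Put $r(R):=2\int_{|y|>R}L$. The $(M\varphi_j,\varphi_j)$-mass of the two windows tends to $1-r(R)$. As in Scheffé's lemma, positivity and $M(\mathbb R)\le I$ leave mass at most $r(R)+o(1)$ outside them. By (3.7),

$$
\limsup_{\varepsilon\to0}\ \sup_{t\ge0}\big\|S(t)\varphi_j-e^{-\varepsilon dt}\cos((\omega-\varepsilon d)t)\,\varphi_j\big\|\le r(R)^{1/2}+r(R).
$$

Letting $R\to\infty$ proves (5.13). The statement with a source follows from Duhamel's formula and dominated convergence. ∎

Since every $d_j$ is positive, the corresponding uniform approximation by the rigid wall condition fails for every nonzero $f$ of zero mean. We make no claim of uniformity in time for the mean pressure.

## 6 Computational aspects

The fractional operators can be removed without loss of stability by a diffusive representation, as is done for other impedance laws in [18]. We start from

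$$
(s+m)^{-1/2}=\frac2\pi\int_0^\infty\frac{d\xi}{s+\xi^2+m}.
$$

Choose nodes $0=\xi_0<\xi_1<\dots<\xi_J$ and weights $w_j:=\frac2\pi(\xi_j-\xi_{j-1})$. The law (2.3) is then replaced by the following system on $\Gamma$, with causal auxiliary unknowns:

$$
\begin{gathered}
\partial_nP+\varepsilon\sum_{j=1}^Jw_j\big(\alpha\,\partial_t^2Y_j+\Delta_\Gamma Z_j\big)=0,\\
(\partial_t+\xi_j^2)Y_j=P,\qquad(\partial_t+\xi_j^2-\varepsilon^2K\Delta_\Gamma)Z_j=P .
\end{gathered}\tag{6.1}
$$

**Proposition 6.1.** *For $K>K_*$ and any choice of nodes, problem (2.2), (6.1) has a unique solution, and it satisfies (4.1).*

*Proof.* The viscous symbol is now

$$
g_k(s):=\sum_j\frac{w_j\,\varepsilon\lambda_k}{s+\xi_j^2+m_k}.
$$

The right-endpoint rule underestimates the integral of a decreasing function, so $g_k(0)\le(\lambda_k/K)^{1/2}$. Consequently

$$
\frac{(\lambda_k/K)^{1/2}-g_k(s)}s=\frac{(\lambda_k/K)^{1/2}-g_k(0)}s+\sum_j\frac{w_j\,\varepsilon\lambda_k}{(\xi_j^2+m_k)(s+\xi_j^2+m_k)}
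$$

has nonnegative real part on $\mathbb C_+$. So does the thermal symbol $\sum_jw_js/(s+\xi_j^2)$. Equation (4.2) therefore holds with a new form $z$ satisfying $\operatorname{Re}z(s;p,p)\ge0$, and the proof of Theorem 4.1 applies. ∎

The same proof gives (4.1) for a Galerkin semi-discretization in any continuous finite element space that contains the constants. In that case $-\Delta_\Gamma$ is replaced by its Galerkin approximation on the trace space, and $K_*$ by the constant (2.4) computed in the discrete space. The square root of this constant is the largest eigenvalue of a generalized matrix eigenvalue problem.
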